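\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Connected essential spectrum without collapsing]{Connected essential spectrum:\\ a proof without collapsing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Charalambous and Lu: if the curvature of a complete noncompact manifold tends to zero at infinity, then in each degree the essential spectrum of the Hodge Laplacian is empty or a half-line. The idea is to multiply an approximate eigenform at the lower edge of a supposed gap by a slowly varying function. This raises the energy, but by too little to cross the gap. The geometric tools are the Ricci identity and the Jacobi equation. The proof applies to any vector bundle over such a manifold whose curvature also tends to zero.
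\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected, complete, noncompact Riemannian manifold. This article concerns the essential spectrum $\ess(k,\Delta,M)$ of the Hodge Laplacian $\Delta$ on the $k$-forms of $M$. Recall that the essential spectrum of a self-adjoint operator is the closed set that remains when the isolated eigenvalues of finite multiplicity are removed from the spectrum. It can have gaps, even for functions on a manifold of bounded curvature \cite{ST}. Charalambous and Lu showed that the following condition excludes gaps in every degree.

\begin{Def}
A tensor field vanishes at infinity if its pointwise norm tends to zero as the point leaves every compact subset of $M$. We call $M$, or a vector bundle over $M$ with a metric connection, asymptotically flat if its curvature vanishes at infinity.
\end{Def}

Our purpose is to give an elementary proof of their result.

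\begin{thm}[{\cite[Theorem 1.2]{CL}}]\label{main}
If $M$ is asymptotically flat and $0\le k\le n$, then either $\ess(k,\Delta,M)=\emptyset$, or $\ess(k,\Delta,M)=[\alpha_k,\infty)$ for some $\alpha_k\ge0$.
\end{thm}

Nothing is assumed about the rate of decay, the derivatives of the curvature, the injectivity radius, the volume growth or orientability. We will in fact prove the following statement, which takes no more work.

\begin{thm}\label{bundle}
Let $E$ be an asymptotically flat vector bundle over an asymptotically flat manifold $M$, and let $V$ be a smooth symmetric endomorphism of $E$ that vanishes at infinity. Then $\ess(\n^*\n+V)$ is either empty or equal to $[\alpha,\infty)$ for some $\alpha\ge0$.
\end{thm}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{CL} (see also the preprint \cite{CL18}). It localizes the bottom of the essential spectrum on large balls, and then compares these balls with flat manifolds or with products. For this it uses the theory of collapse with bounded curvature \cite{CFG,Fuk}, an analysis of singular limits through the frame bundle, a separate treatment of flat manifolds \cite{CLflat}, and a generalized Weyl criterion. None of these is needed below.

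Instead of constructing a test form for each point of a half-line, we argue by contradiction. Suppose that $\lambda$ is the lower edge of a gap, and let $u$ be an approximate eigenform for $\lambda$. For a function $\phi$, the energy of $\phi u$ exceeds $\lambda\|\phi u\|^2$ by about $\|d\phi\otimes u\|^2$. Because of the gap, this excess must come from the part of $\phi u$ that lies above the gap. Applying $\n^*\n-\lambda$ three times, we find that this part is controlled by the third derivative of $\phi$. On the other hand, noncompactness provides complex-valued functions whose third derivative is as small as we please and whose Laplacian stays away from zero. For these functions $d\phi\otimes u$ cannot be small. In the proof, each higher derivative is replaced by a tensor that approximates it at infinity, so the curvature is never differentiated.

Several ingredients are classical. Bounding a gap by multiplying an eigenfunction by a function goes back to Payne, P\'olya and Weinberger \cite{PPW}; see \cite{HS} for its commutator form. The energy identity is the one behind the IMS localization formula \cite[Chapter 3]{CFKS}. Our functions are obtained by the Riemannian convolution of Greene and Wu \cite{GW}, used here at a large scale. The function that we convolve is an imaginary exponential of the distance, which is the usual test function for the scalar spectrum (cf.\ \cite{CL14}). That the Hodge and connection Laplacians have the same essential spectrum in this setting was noted in \cite[Corollary 6.1]{CL}.

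We use the following notation. Bundles are real and of finite rank unless we say otherwise. On every bundle we write $H=\n^*\n$. Since $M$ is complete, $H$ is essentially self-adjoint on compactly supported smooth sections \cite[\S2]{BMS}, and we denote its closure by the same letter. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and
\[
\|u\|_{\pm1}=\|(H+1)^{\pm1/2}u\|.
\]
Thus $\|u\|_1^2=\|u\|^2+\|\n u\|^2$, the norm $\|\cdot\|_{-1}$ is dual to $\|\cdot\|_1$, and $\|u\|_{-1}\le\|u\|\le\|u\|_1$. By duality and the pointwise bound $|\n^*w|\le\sqrt n\,|\n w|$, compactly supported smooth sections satisfy
\begin{equation}\label{dual}
\|\n^*w\|_{-1}\le\|w\|,\qquad \|\n u\|_{-1}\le\sqrt n\,\|u\|.
\end{equation}

Section~\ref{S2} shows that approximate eigensections can be differentiated. Section~\ref{S3} constructs the functions, and Section~\ref{S4} estimates the high energy part of the product. The two theorems are proved in Section~\ref{S5}. Section~\ref{S6} contains examples, which are not used in the proof.

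\section{Approximate eigensections and their derivatives}\label{S2}

From here through Section~\ref{S5}, $M$ and $E$ are asymptotically flat. Then so are the bundles $E_m=(T^*M)^{\otimes m}\otimes E$. Given $\lambda\in\R$, we write $T=H-\lambda$ on each of them.

The index of a covariant derivative is always placed first. Let $u$ be a section of $E_m$. If $A$ is a covariant $m$-tensor, then $A\cdot u$ denotes the full contraction, which is a section of $E$. If $B$ is a covariant $(m+1)$-tensor, then $B\cdot u$ denotes the $E$-valued $1$-form $X\mapsto B(X,\dots)\cdot u$. The Leibniz rule gives
\begin{align}
T(A\cdot u)&=A\cdot Tu-\n A\cdot\n u+\n^*(\n A\cdot u),\label{prod}\\
\n^*(B\cdot u)&=(\n^*B)\cdot u-B\cdot\n u.\label{div}
\end{align}
Taking for $A$ a real function $\phi$ and pairing \eqref{prod} with $\phi u$, we obtain
\begin{equation}\label{ims}
(T(\phi u),\phi u)=(Tu,\phi^2u)+\|d\phi\otimes u\|^2,\qquad u\in C_c^\infty(E).
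\end{equation}

\begin{Def}
A $\lambda$-sequence in $E$ is a sequence $u_j\in C_c^\infty(E)$ that is bounded in $L^2$, tends to zero in $L^2_{\rm loc}$, and satisfies $\|Tu_j\|\to0$.
\end{Def}

We do not require $\|u_j\|$ to be bounded below. The first lemma is standard.

\begin{lem}\label{weyl}
Let $V$ be as in Theorem~\ref{bundle}.
\begin{enumerate}
\item We have $\lambda\in\ess(H+V)$ if and only if there is a $\lambda$-sequence with $\|u_j\|=1$. In particular, $\ess(H+V)=\ess(H)$.
\item If $u_j$ is a $\lambda$-sequence, then $\|\n u_j\|$ is bounded, and $\|au_j\|+\|a\n u_j\|\to0$ for every continuous function $a$ that vanishes at infinity.
\end{enumerate}
\end{lem}

\begin{proof}
If a sequence is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$, then it tends to zero weakly, and its product with $a$ or $V$ tends to zero in $L^2$.

By the classical Weyl criterion, $\lambda\in\ess(H+V)$ if and only if there are unit vectors $u_j$ in the core $C_c^\infty(E)$ that tend weakly to zero and satisfy $\|(T+V)u_j\|\to0$. For such vectors $\|\n u_j\|^2=(Hu_j,u_j)$ is bounded, so $u_j\to0$ in $L^2_{\rm loc}$ by Rellich's theorem. With the first paragraph this proves (1).

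In (2), $\|\n u_j\|$ is bounded for the same reason. For $\chi\in C_c^\infty(M)$, identity \eqref{ims} gives
\[
\|\n(\chi u_j)\|^2=\lambda\|\chi u_j\|^2+(Tu_j,\chi^2u_j)+\|d\chi\otimes u_j\|^2\to0.
\]
So $\n u_j\to0$ in $L^2_{\rm loc}$, and the first paragraph applies to both $u_j$ and $\n u_j$.
\end{proof}

\begin{lem}\label{deriv}
For every $\lambda$-sequence $u_j$ in $E$, there is a $\lambda$-sequence $u_j'$ in $E_1$ such that $\|\n u_j-u_j'\|\to0$.
\end{lem}

\begin{proof}
Let $e_i$ be a local orthonormal frame. We pass from $\n^3u(e_i,e_i,X)$ to $\n^3u(X,e_i,e_i)$ by exchanging the last two arguments and then the first two. By the Ricci identity,
\[
T\n u=\n Tu+\n^*(R^Eu)-\sum_i\bigl(R^{E_1}(e_i,\cdot)\n u\bigr)(e_i),
\]
where $R^Eu$ is the section $(X,Y)\mapsto R^E(X,Y)u$ of $E_2$. Both curvatures vanish at infinity, so \eqref{dual} and Lemma~\ref{weyl}(2) give $\|T\n u_j\|_{-1}\to0$. Hence $z_j=(H+1)^{-1}T\n u_j$ tends to zero in $L^2$, and so does
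\[
T(\n u_j-z_j)=(\lambda+1)z_j.
\]
Choose $u_j'\in C_c^\infty(E_1)$ within $1/j$ of $\n u_j-z_j$ in the graph norm of $H$. By Lemma~\ref{weyl}(2), it is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$.
\end{proof}

\section{Almost quadratic functions}\label{S3}

In this section we construct a function $\Phi_0$, together with tensors $\Phi_1,\Phi_2,\Phi_3$ that stand in for its first three derivatives.

\begin{prop}\label{quad}
There are constants $c,C>0$, depending only on $n$, with the following property. For every $L\ge1$ there are bounded, smooth, complex-valued covariant $m$-tensors $\Phi_m$ on $M$, $0\le m\le3$, such that
\begin{enumerate}
\item $\n\Phi_m-\Phi_{m+1}$ vanishes at infinity for $m=0,1,2$;
\item $|\Phi_2|\le C$ and $|\Phi_3|\le C/L$;
\item $|\tr\Phi_2|\ge c$ outside a compact set, which may depend on $L$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose a kernel on $\R^n$. Let $h\ge0$ be a smooth radial function of integral $1$ that is supported in $\{|v|\le8\}$ and equals a positive constant on $\{|v|\le7\}$. Set
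\[
c=\frac12\int_{|v|\le1/4}h\,dv,\qquad \delta=\sqrt{c/128},\qquad h_\delta(v)=\delta^{-n}h(v/\delta).
\]
There is a smooth radial function $\kappa$, supported in $\{|v|\le8\}$, with
\[
\sum_i\partial_i^2\kappa=h_\delta-h.
\]
Indeed, in terms of the radius, take $\kappa'(t)=t^{1-n}\int_0^ts^{n-1}(h_\delta-h)(s)\,ds$ and $\kappa(8)=0$. Then $\kappa'$ is a multiple of $t$ near $0$, and it vanishes for $t\ge8$ because $h_\delta-h$ has integral zero.

Fix $p\in M$. A Lipschitz function on $M$ can be uniformly approximated by smooth functions with almost the same Lipschitz constant (\cite{GW}; see also \cite[Theorem 1]{AFLR}). So there is a smooth function $\rho$ with $|\rho-d(p,\cdot)|\le1$ and $|d\rho|\le2$. Put $f=e^{i\rho/L}$. Since $\kappa$ is radial, it defines a function on each tangent space, and we set
\begin{equation}\label{conv}
\Phi_m(x)=(-1)^mL^{2-m}\int_{T_xM}f(\exp_xLv)\,D^m\kappa(v)\,dv,
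\end{equation}
where $D^m$ is the Euclidean derivative of order $m$ on $T_xM$. In a local orthonormal frame this is the integral of a smooth function over a fixed ball, so $\Phi_m$ is smooth whether or not $\exp_x$ is injective. Moreover $|\Phi_m|\le CL^{2-m}$, which gives boundedness and (2).

\smallskip
\emph{Proof of} (1). Let $\xi,v\in T_xM$ with $|\xi|=1$ and $|v|\le8$. Let $J$ and $K$ be the Jacobi fields along $t\mapsto\exp_x(tLv)$, $0\le t\le1$, with
\[
J(0)=\xi,\quad J'(0)=0,\qquad K(0)=0,\quad K'(0)=\xi.
\]
In a parallel frame both satisfy $|Y''|\le\eta(x)|Y|$, where
\[
\eta(x)=64L^2\sup_{d(x,y)\le8L}|Rm(y)|.
\]
For fixed $L$, the function $\eta$ vanishes at infinity. By Taylor's formula,
\[
|Y(t)-Y(0)-tY'(0)|\le\tfrac12\eta(x)\max|Y|.
\]
When $\eta(x)\le1$, this gives first $\max|Y|\le2$ and then $|Y(1)-\xi|\le\eta(x)$, for $Y=J$ and for $Y=K$. Therefore
\begin{equation}\label{jac}
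|K(1)|\le2,\qquad |J(1)-K(1)|\le2\eta(x).
\end{equation}

To compute $\n_\xi\Phi_m$, we move $x$ in the direction $\xi$ and parallel transport $v$. Then $D^m\kappa(v)$ is parallel, and $\exp_xLv$ moves with velocity $J(1)$. To compute $\Phi_{m+1}(\xi,\dots)$, we integrate by parts in \eqref{conv}, noting that the derivative of $v\mapsto\exp_xLv$ in the direction $\xi$ is $LK(1)$. The result is
\[
\n_\xi\Phi_m-\Phi_{m+1}(\xi,\dots)=(-1)^mL^{2-m}\int_{T_xM}df\bigl(J(1)-K(1)\bigr)\,D^m\kappa(v)\,dv.
\]
Since $|df|\le2/L$, (1) follows from \eqref{jac}.

\smallskip
\emph{Proof of} (3). Let $x$ be so far out that $\eta(x)\le1$ and $d(p,x)\ge6L$. On the ball $\{|v|\le8\}$ of $T_xM$ define
\[
\theta(v)=\frac{\rho(\exp_xLv)-\rho(x)}{L}.
\]
Then $|\theta(v)|\le2|v|$, and $\theta$ is $4$-Lipschitz by \eqref{jac}. Since $h$ and $h_\delta$ have the same integral,
\[
|\tr\Phi_2(x)|=\Bigl|\int e^{i\theta}(h_\delta-h)\,dv\Bigr|\ge\int(1-\cos\theta)\,h\,dv-\int(1-\cos\theta)\,h_\delta\,dv.
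\]
The last integral is at most $2(8\delta)^2=c$, because $1-\cos\theta\le2|v|^2$. Now let $v_1$ be a vector of length $6$ that points along a minimizing geodesic from $x$ to $p$. Then $\theta(v_1)\le-6+2/L<-\pi$, so $\theta(v_0)=-\pi$ for some $v_0$ with $|v_0|\le6$. On the ball of radius $1/4$ about $v_0$ we have $|\theta+\pi|\le1$, hence $\cos\theta\le0$, and also $h=h(0)$. Thus $\int(1-\cos\theta)\,h\,dv\ge2c$, and (3) follows.
\end{proof}

\section{Spectral localization of the product}\label{S4}

Fix $0\le\lambda<\mu$ and a $\lambda$-sequence $u_j$ in $E$. Let $\Pi$ be the spectral projection of $H$ for $[\mu,\infty)$. From now on $C$ denotes a constant that may depend on $n$, $\lambda$, $\mu$ and the sequence, but \emph{not on $L$}. All limits in $j$ are taken with $L$ fixed.

Let $(\phi_0,\dots,\phi_3)$ be either the real part or the imaginary part of $(\Phi_0,\dots,\Phi_3)$, and let $\psi=\tr\phi_2$. By Proposition~\ref{quad}, $|\psi|\le C$, and there is a continuous function $a$, depending on $L$ and vanishing at infinity, such that
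\begin{equation}\label{phi}
|\n\phi_0-\phi_1|+|\n\phi_1-\phi_2|+|\n^*\phi_1+\psi|\le a,\qquad |\n\phi_2|+|d\psi|\le\frac CL+a.
\end{equation}
The next estimate does not assume a gap.

\begin{prop}\label{high}
We have $\displaystyle\limsup_{j\to\infty}\|\Pi(\phi_0u_j)\|_1\le C/L$.
\end{prop}

\begin{proof}
By Lemma~\ref{deriv}, applied to $E$ and then to $E_1$, there are $\lambda$-sequences $u_j'$ in $E_1$ and $u_j''$ in $E_2$, independent of $L$, with
\[
\|\n u_j-u_j'\|+\|\n u_j'-u_j''\|\to0.
\]
Write $w_j\sim z_j$ if $\limsup_j\|w_j-z_j\|_{-1}\le C/L$. We claim that
\begin{gather}
T(\phi_2\cdot u_j'')\sim0,\qquad T(\psi u_j)\sim0,\label{t2}\\
T(\phi_1\cdot u_j')\sim-2\,\phi_2\cdot u_j'',\label{t1}\\
T(\phi_0u_j)\sim-2\,\phi_1\cdot u_j'-\psi u_j.\label{t0}
\end{gather}
In each case we apply \eqref{prod}. Its first term tends to zero because $A$ is bounded. By \eqref{dual} and Lemma~\ref{weyl}(2), the contribution of the error $a$ in \eqref{phi} to the other two terms tends to zero in $\|\cdot\|_{-1}$. Hence \eqref{t2} follows from the second bound in \eqref{phi}. Using also \eqref{div}, we get
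\begin{align*}
T(\phi_1\cdot u_j')&\sim-\phi_2\cdot\n u_j'+\n^*(\phi_2\cdot u_j')=-2\,\phi_2\cdot\n u_j'+(\n^*\phi_2)\cdot u_j',\\
T(\phi_0u_j)&\sim-\phi_1\cdot\n u_j+\n^*(\phi_1\cdot u_j)=-2\,\phi_1\cdot\n u_j+(\n^*\phi_1)\,u_j.
\end{align*}
Since $\phi_1$ and $\phi_2$ are bounded, we may replace $\n u_j$ by $u_j'$ and $\n u_j'$ by $u_j''$. By \eqref{phi}, $(\n^*\phi_2)\cdot u_j'\sim0$ and $(\n^*\phi_1)u_j\sim-\psi u_j$. This proves \eqref{t1} and \eqref{t0}.

Let $N(w_j)=\limsup_j\|\Pi w_j\|_1$. The spectral theorem gives
\[
\|\Pi w\|_1\le\frac{\mu+1}{\mu-\lambda}\,\|\Pi Tw\|_{-1},\qquad w\in C_c^\infty(E).
\]
As $\Pi$ commutes with $H$ and $\|\cdot\|_{-1}\le\|\cdot\|_1$, it follows that
\[
Tw_j\sim z_j\quad\Longrightarrow\quad N(w_j)\le C\,N(z_j)+C/L.
\]
So \eqref{t2} yields $N(\phi_2\cdot u_j'')+N(\psi u_j)\le C/L$. Then \eqref{t1} yields $N(\phi_1\cdot u_j')\le C/L$, and finally \eqref{t0} yields $N(\phi_0u_j)\le C/L$.
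\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{bundle}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{bundle}]
By Lemma~\ref{weyl}(1) we may assume that $V=0$. Suppose that the closed set $\ess(H)\subset[0,\infty)$ is neither empty nor a half-line. Pick $\mu\notin\ess(H)$ above its minimum, and let $\lambda$ be its largest point below $\mu$. Then
\[
\lambda\in\ess(H),\qquad(\lambda,\mu]\cap\ess(H)=\emptyset.
\]
Take a $\lambda$-sequence with $\|u_j\|=1$, and use the notation of Section~\ref{S4}.

For $0<\eps<\mu-\lambda$, the spectral projection $P_\eps$ of $H$ for $[\lambda+\eps,\mu]$ has finite rank. By the spectral theorem,
\[
(Tw,w)\le\eps\|w\|^2+\mu\|P_\eps w\|^2+\|\Pi w\|_1^2,\qquad w\in C_c^\infty(E).
\]
We apply this to $w=\phi_0u_j$. This sequence is bounded and tends weakly to zero, so $\|P_\eps(\phi_0u_j)\|\to0$. By \eqref{ims}, the left side equals $\|d\phi_0\otimes u_j\|^2+o(1)$. Let $j\to\infty$ and then $\eps\to0$, keeping $L$ fixed. Proposition~\ref{high} gives
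\begin{equation}\label{grad}
\limsup_{j\to\infty}\|\phi_1\otimes u_j\|=\limsup_{j\to\infty}\|d\phi_0\otimes u_j\|\le C/L,
\end{equation}
where the equality comes from \eqref{phi} and Lemma~\ref{weyl}(2). The same two facts and an integration by parts give
\begin{align*}
\int_M\psi^2|u_j|^2&=-\int_M(\n^*\phi_1)\,\psi|u_j|^2+o(1)=-\int_M\bigl\langle\phi_1,d(\psi|u_j|^2)\bigr\rangle+o(1)\\
&\le\|\phi_1\otimes u_j\|\,\bigl(\|d\psi\otimes u_j\|+2\|\psi\n u_j\|\bigr)+o(1).
\end{align*}
The upper limit of the factor in parentheses is at most $C$. Hence $\limsup_j\int_M\psi^2|u_j|^2\le C/L$ by \eqref{grad}.

This holds when $\psi$ is the real part of $\tr\Phi_2$ and also when it is the imaginary part. Add the two estimates. Since $\|u_j\|=1$ and $u_j\to0$ in $L^2_{\rm loc}$, Proposition~\ref{quad}(3) shows that
\[
c^2\le\limsup_{j\to\infty}\int_M|\tr\Phi_2|^2\,|u_j|^2\le C/L.
\]
Neither $c$ nor $C$ depends on $L$, so this is false for large $L$.
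\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $E=\Lambda^kT^*M$ the Weitzenb\"ock formula reads $\Delta=\n^*\n+V$ with $V$ symmetric. Both $V$ and the curvature of $E$ are bounded pointwise by a dimensional multiple of $|Rm|$, so Theorem~\ref{bundle} applies.
\end{proof}

A Hermitian bundle may be regarded as a real one, and by Weyl's criterion this does not change the essential spectrum. The Lichnerowicz formula $D^2=\n^*\n+\frac14\mathrm{Scal}$ therefore gives the following.

\begin{corl}
If $M$ is asymptotically flat and spin, with Dirac operator $D$, then $\ess(D^2)$ is empty or a half-line.
\end{corl}

For Dirac and magnetic operators on manifolds whose ends approach Euclidean space at a definite rate, see \cite{CG}.

\section{Examples and further remarks}\label{S6}

Both alternatives in Theorem~\ref{main} occur, and $\alpha_k$ can be positive; see \cite[\S8]{CL}. The two examples below concern the method.

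\begin{example}
Let $M$ be the flat M\"obius band, the quotient of $\R^2$ by $(x,y)\mapsto(x+1,-y)$. Every function on $M$ with zero Hessian is constant, so there is no analogue of the coordinate functions used in \cite{PPW}. However, $y^2$ is defined on $M$ and has a nonzero parallel Hessian. This is why Proposition~\ref{quad} asks for a small third derivative rather than a small second derivative.
\end{example}

\begin{example}
Let $E$ be the Hermitian line bundle over $\R^2$ with constant magnetic field $b>0$. The essential spectrum of $\n^*\n$ consists of the Landau levels $b,3b,5b,\dots$. So in Theorem~\ref{bundle} it is not enough for the curvature of $E$ to be small and parallel. Its decay enters the proof only in Lemma~\ref{deriv}.
\end{example}

Charalambous and Lu also study manifolds with asymptotically nonnegative Ricci curvature \cite[Theorem 1.4]{CL}, and conjecture that Theorem~\ref{main} remains true for them \cite[Conjecture 1.6]{CL}. Our argument does not cover that setting, since the Weitzenb\"ock term, Lemma~\ref{deriv} and \eqref{jac} all involve the full curvature tensor.

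\end{document}
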